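# The Constant Astigmatism Equation. All Reductions and the General Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manganaro and Pavlov found four first order reductions of the Constant Astigmatism equation, each solvable in terms of one arbitrary function. We prove that there is no further reduction of any order: outside these four, a differential constraint of order $n$ leaves at most $2n$ parameters, and this bound is sharp. It follows that no Bäcklund transformation with finitely many auxiliary variables carries the arbitrary function out of their class. We also express the local general solution, with two arbitrary functions, by a convergent series which superposes two of their solutions.

*keywords*: Constant Astigmatism equation, differential constraints, characteristic integrals, reductions, nonlinear superposition.

## 1 Introduction

Explicit solutions of soliton equations normally contain finitely many constants. When a solution with an arbitrary function is found, two questions arise: are there others, and how is it related to the general solution?

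We answer both for the Constant Astigmatism equation
$$u_{tt}+\left(\frac1u\right)_{xx}+2=0,\tag{1}$$
introduced by Baran and Marvan [2]. Manganaro and Pavlov [1] found four reductions of (1), real for $u<0$, and integrated each with one arbitrary function. They proved that there are no other reductions of the form $u_t=F(x,t,u,u_x)$. They also asked for a transformation connecting their solutions with the remaining ones. Multisoliton, periodic and other solutions are constructed in [3], [4], [5], but in the list of known solutions given in [5] only those of [1] contain an arbitrary function. More recently, Manganaro and Rizzo [6] recovered the four reductions from a general theory of first order constraints.

A first order analysis cannot decide whether the list is complete. For instance, the Liouville equation $z_{xt}=e^z$ has no reduction $z_x=F(x,t,z)$, because $e^z=F_t+F_zz_t$ cannot hold for all $z_t$. Yet it has the second order reductions
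$$z_{xx}-\tfrac12z_x^2=h(x),$$
and it has the finite formula $e^z=2f'(x)g'(t)/(f(x)+g(t))^2$ for its solutions.

We show that nothing of this kind happens for (1). Theorem 1 classifies the reductions in all orders and for both signs of $u$. In particular, there are none for $u>0$, the case of real surfaces in Euclidean space. Theorem 2 extends the solutions of [1] from one arbitrary function to two, and gives every local solution. Theorem 3 shows that the transformation sought in [1] cannot be of finite type if it is to preserve the arbitrary function.

The methods have classical sources. The relation between arbitrary functions and characteristic constraints belongs to the theory of Darboux and Goursat [8]. The descent in our Lemma is modelled on the proof of Lie's theorem on $z_{xt}=F(z)$ [7], [8]. That theorem does not apply directly, since the transformation from (1) to the Sine-Gordon equation is nonlocal and degenerates on the reductions. Theorem 2 uses Krichever's nonlinear d'Alembert method [9] (see also [10]) and Sym's differentiation with respect to the spectral parameter [11]. Its new content is a direct formula for $x,t,u$, which remains valid where the Sine-Gordon description fails.

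All functions below are real and smooth, and all statements are local.

## 2 Reduction Procedure in Arbitrary Order

Put $u=-\kappa v^2$, where $v>0$ and $\kappa=\pm1$. Equation (1) becomes
$$(v^2)_{tt}+(v^{-2})_{xx}=2\kappa.\tag{2}$$
Introduce the characteristic derivatives and two first order quantities:
$$X=v\partial_t+\frac1v\partial_x,\quad Y=v\partial_t-\frac1v\partial_x,\quad p=v_t+\frac{v_x}{v^2},\quad q=v_t-\frac{v_x}{v^2}.$$
For any function $v$ we have
$$Xv=vp,\qquad Yv=vq,\qquad [X,Y]=pX-qY,\tag{3}$$
$$Yp+p^2=Xq+q^2=vv_{tt}+v_t^2-\frac{v_{xx}}{v^3}+\frac{3v_x^2}{v^4}.$$
The last expression is half the left-hand side of (2). Hence (2) is equivalent to either of the equations
$$Yp=\kappa-p^2,\qquad Xq=\kappa-q^2.\tag{4}$$
(Riccati equations of this kind are known for the curvatures of lines of principal strain [12].) The four reductions of [1] are their equilibria for $\kappa=1$:
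$$p=1,\qquad p=-1,\qquad q=1,\qquad q=-1.\tag{5}$$
We call a solution *nondegenerate* if $(\kappa-p^2)(\kappa-q^2)\neq0$. For $\kappa=-1$ every solution is nondegenerate.

Let $p_j=X^jp$, $q_j=Y^jq$ and
$$J_k=(x,t,v,p_0,\dots,p_{k-1},q_0,\dots,q_{k-1}),\qquad J_{-1}=(x,t).$$
By (3), (4) and induction, $Yp_j$ is a polynomial in $q,p_0,\dots,p_j$, and $Xq_j$ is a polynomial in $p,q_0,\dots,q_j$. Thus $XJ_k$ and $YJ_k$ are functions of $J_{k+1}$, and $J_k$ smoothly determines all derivatives of $v$ up to order $k$. By the Cauchy–Kovalevskaya theorem the $k$-jets of solutions form a manifold of dimension $2k+3$. So $J_k$ is a coordinate system on it.

A *constraint of order $n$* is the requirement that $J_n$ belong to a given set with empty interior. This covers any system of additional equations of order at most $n$, with any dependence on $x,t$, that does not hold identically on an open set of jets.

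For a family of solutions $v(x,t;c)$, $c\in\mathbb R^N$, let $d_k$ be the rank of the map $(x,t,c)\mapsto J_k$. The $N$ parameters are *essential* if this map is an immersion for some $k$. Our aim is to find all the numbers $d_k$.

First we simplify the action of $Y$. On an interval where $p^2\ne\kappa$, set
$$\theta=\int\frac{dp}{\kappa-p^2},\qquad \rho=|\kappa-p^2|^{-1/2},\qquad \sigma=p\rho,\qquad D=\rho X.$$
Then $\rho_\theta=\sigma$ and $\sigma_\theta=\kappa\rho$, while (3) and (4) give
$$Y\theta=1,\qquad YD=DY+q\rho Y,\qquad Dq=\rho(\kappa-q^2).$$
The variables $\theta_j=D^j\theta$ are related to the $p_j$ by an invertible triangular substitution. By induction,
$$Y\theta_j=A_j+qB_j,\qquad A_{j+1}=DA_j+\kappa\rho B_j,\qquad B_{j+1}=DB_j+\rho A_j,$$
where $A_0=1$, $B_0=0$, and therefore $A_1=0$, $B_1=\rho$. The recursion shows that for $j\ge1$ the coefficients $A_j,B_j$ depend only on $\theta_0,\dots,\theta_{j-1}$, and
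$$\frac{\partial A_j}{\partial\theta_{j-1}}=0,\qquad \frac{\partial B_j}{\partial\theta_{j-1}}=\sigma.\tag{6}$$

A function has *level* $l\ge-1$ if it depends only on $x,t,v,\theta_0,\dots,\theta_l$. On such functions $Y$ acts as
$$Y_0=v\partial_t-\frac1v\partial_x+qv\partial_v+\sum_j(A_j+qB_j)\partial_{\theta_j}.$$
For a function $W$ of level $l$, relations (6) give
$$\partial_{\theta_l}Y_0W=Y_0W_{\theta_l}\quad(l\ge0),\qquad
\partial_{\theta_{l-1}}Y_0W=Y_0W_{\theta_{l-1}}+q\sigma W_{\theta_l}\quad(l\ge1).\tag{7}$$
We call $W$ an *integral* if $Y_0W=0$ for all $q$.

**Lemma**: *Every integral is locally constant.*

**Proof**: An integral of level $-1$ satisfies $W_v=0$ and $v^2W_t=W_x$, so it is locally constant. Suppose that $l\ge0$ is the least level at which some integral $W$, defined on some open set, is not locally constant. Then $W_{\theta_l}\neq0$ at some point. Near this point a level set of $W$ has the form $\theta_l=F$, with $F$ of level $l-1$. The expression $Y_0(\theta_l-F)$ vanishes on this set and does not contain $\theta_l$. Hence, identically,
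$$Y_0F=A_l+qB_l.\tag{8}$$
For $l=0$ this says $F_v=0$ and $vF_t-F_x/v=1$, which is impossible. So $l\ge1$. Differentiating (8) with respect to $\theta_{l-1}$, we find that $Z=F_{\theta_{l-1}}$ satisfies
$$Y_0Z=q\sigma.\tag{9}$$

Work on a small box, and let $m\le l-1$ be the least level of $Z$. If $m\ge1$, then by (7) and (9) the function $Z_{\theta_m}$ is an integral of level less than $l$. It is therefore a constant $\gamma\ne0$. If $m\ge2$, the second identity in (7) gives
$$Y_0(Z_{\theta_{m-1}}+\gamma Z)=0.$$
This integral has level $m<l$, and its derivative with respect to $\theta_m$ is $\gamma^2\neq0$, a contradiction.

Thus $Z=\gamma\theta_1+Z_0(x,t,v,\theta)$ with a constant $\gamma$, possibly zero. The coefficient of $q$ in (9) gives $v\,\partial_vZ_0=\sigma-\gamma\rho$, so
$$Z_0=(\sigma-\gamma\rho)\ln v+Z_1(x,t,\theta).$$
The remaining part of (9) is
$$v\,\partial_tZ_1-\frac1v\,\partial_xZ_1+\partial_\theta Z_1+(\kappa\rho-\gamma\sigma)\ln v=0.$$
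Since $v,\ 1/v,\ 1,\ \ln v$ are linearly independent, $\kappa=\gamma p$ on an interval of values of $p$. This is impossible for $\kappa\ne0$. ∎

Now take a family with $N$ essential parameters. Each point of an open dense set has a neighbourhood on which all the ranks $d_k$ are constant, and on which either the family is nondegenerate or one of the equations (5) holds identically. We work in such a neighbourhood.

Suppose that, on some open subset, $J_{k+1}$ is a smooth function of $J_k$ along the family. Applying $X$ and $Y$ repeatedly, we see that all higher jets are functions of $J_k$ there, so $d_k=N+2$. In particular, by the constant rank theorem,
$$d_{k+1}=d_k\quad\Longrightarrow\quad d_k=N+2\qquad(k\ge-1).\tag{10}$$

If one of the equations (5) holds, then $J_{k+1}$ has at most one more nonconstant component than $J_k$. Since $d_{-1}=2$, property (10) gives $d_k=\min(k+3,N+2)$.

Let the family be nondegenerate, and let $n\ge0$ be the least index with $d_n<2n+3$. We claim that $d_n=N+2$. If $d_n=d_{n-1}$, which is always so for $n=0$, this follows from (10).

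Otherwise $n\ge1$, $d_{n-1}=2n+1$ and $d_n=2n+2$. Put $l=n-1$. The reflection $x\to-x$ interchanges $p_j$ and $q_j$, so we may assume that locally
$$\theta_l=F(x,t,v,\theta_0,\dots,\theta_{l-1},q_0,\dots,q_l),\tag{11}$$
where the arguments of $F$ are independent on the family and range over an open box. Applying $Y$ gives
$$A_l+qB_l=Y_0F+\sum_{j=0}^{l}q_{j+1}F_{q_j}.\tag{12}$$

Suppose that $F_{q_l}\equiv0$. Then (12) contains only the arguments of $F$, so it is an identity in them. If $l\ge1$, its only term containing $q_l$ is $q_lF_{q_{l-1}}$, whence $F_{q_{l-1}}\equiv0$. Continuing downwards, we find that $F$ contains none of the $q_j$. Then (12) says that $\theta_l-F$ is an integral, contrary to the Lemma.

Hence $F_{q_l}\neq0$ on some open subset. There (12) expresses $q_{l+1}$ through $J_n$, and $D$ applied to (11) expresses $\theta_{l+1}$ through $J_n$. So $J_{n+1}$ is a function of $J_n$, and the claim follows. We conclude that $d_k=2k+3\le N+2$ for $k<n$, and $d_k=N+2<2k+3$ for $k\ge n$.

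A nondegenerate family with $N>2n$ therefore fills an open set of $n$-jets, and cannot satisfy a constraint of order $n$. To see that the number $2n$ is attained for each $n\ge1$, solve (2) near the origin with the analytic Cauchy data
$$v|_{t=0}=1+\sum_{j=0}^{n-1}c_jx^j,\qquad v_t|_{t=0}=\sum_{j=0}^{n-1}c_{n+j}x^j,$$
where $c$ is small. This family is nondegenerate, and $J_n$ is an immersion on it. Its image is locally a hypersurface, that is, a constraint of order $n$. We have established

**Theorem 1**: *For every family of solutions of (2) with $N$ essential parameters, each point of an open dense set has a neighbourhood on which one of the following holds:*

*(i) the family is nondegenerate, and $d_k=\min(2k+3,N+2)$ for all $k\geq0$;*

*(ii) $\kappa=1$, the family satisfies one of the reductions (5), and $d_k=\min(k+3,N+2)$ for all $k\geq0$.*

*In particular, a nondegenerate family satisfying a constraint of order $n$ has at most $2n$ essential parameters. This bound is attained for every $n\ge1$.*

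If a constraint of order $n$ admits a family with $N>2n$, then case (ii) occurs with $d_n=n+3$. This is the dimension of the manifold of all $n$-jets of the reduction. The constraint is then locally a differential consequence of that reduction. Thus (5) is the complete list of reductions in all orders.

## 3 General Solution

By Theorem 1, further solutions with arbitrary functions cannot come from differential constraints. We construct them by a series. Let
$$E=\begin{pmatrix}0&1\\ \kappa&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad K=\begin{pmatrix}0&-1\\ \kappa&0\end{pmatrix},$$
so that $[E,H]=2K$, $[E,K]=2\kappa H$ and $[K,H]=2E$.

Let $\mathcal W$ consist of the real $2\times2$ matrix series $M=\sum_{j\in\mathbb Z}M_j\lambda^j$ with
$$M(-\lambda)=EM(\lambda)E^{-1},\qquad \|M\|=\sum_j(1+|j|)\,|M_j|<\infty,$$
where $|\cdot|$ is the operator norm. The first condition means that even coefficients are combinations of $I,E$ and odd ones are combinations of $H,K$. The space $\mathcal W$ is a Banach algebra, and $M(1)$, $M_\lambda(1)$ depend continuously on $M$. Let $\Pi$ be the projection onto the negative powers of $\lambda$. It has norm one.

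Take arbitrary functions $f(\xi)$, $g(\eta)$ with $f(0)=g(0)=v_0>0$, and put
$$U_0=\frac{-E+\lambda(f'H+K)}{2f},\qquad V_0=\frac{E+\lambda^{-1}(g'H-K)}{2g}.$$
Define $\Phi^+(\xi)$, $\Phi^-(\eta)$ by $\Phi^+_\xi=U_0\Phi^+$, $\Phi^-_\eta=V_0\Phi^-$ and $\Phi^\pm(0)=I$. They are given by the usual series of iterated integrals, which converge in $\mathcal W$. Both have determinant one. The series $\Phi^+$ has no negative powers of $\lambda$, and $\Phi^-$ has no positive powers. Set
$$\Gamma=\Phi^+(\Phi^-)^{-1}-I,$$
$$P=I-\Pi(\Gamma)+\Pi\big(\Pi(\Gamma)\Gamma\big)-\Pi\big(\Pi(\Pi(\Gamma)\Gamma)\Gamma\big)+\cdots,\tag{13}$$
$$\Psi=P\,\Phi^+\Psi_0,\qquad \Psi_0=\operatorname{diag}(v_0^{1/2},v_0^{-1/2}).$$
The series (13) converges geometrically when $\|\Gamma\|<1$, and in particular near $\xi=\eta=0$. Denote the columns of $\Psi$ by $(\psi_1,\psi_2)^T$ and $(\chi_1,\chi_2)^T$.

**Theorem 2**: *For both signs of $\kappa$ and arbitrary $f,g$, the formulas*
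$$v=\psi_1^2-\kappa\psi_2^2,\qquad x=\frac{\kappa\psi_2\chi_2-\psi_1\chi_1}{\psi_1^2-\kappa\psi_2^2},\qquad t=2\kappa\,(\psi_1\partial_\lambda\psi_2-\psi_2\partial_\lambda\psi_1),\tag{14}$$
*taken at $\lambda=1$, define a solution of (2) near the origin. It has $v=f(t)$ on the characteristic $\eta=0$ and $v=g(t)$ on the characteristic $\xi=0$. Up to a translation of $x,t$, every solution of (2) has this form near each of its points.*

**Proof**: We begin with a zero curvature representation. For functions $a,b,p,q$ of $\xi,\eta$, let
$$U=\frac a2\big(-E+\lambda(pH+K)\big),\qquad V=\frac b2\big(E+\lambda^{-1}(qH-K)\big).\tag{15}$$
Comparing powers of $\lambda$, we see that $U_\eta-V_\xi+[U,V]=0$ is equivalent to
$$a_\eta=abp,\qquad b_\xi=abq,\qquad (ap)_\eta=(bq)_\xi=\kappa ab.\tag{16}$$
Let $v(x,t)$ be a positive function with characteristic coordinates $\xi,\eta$, so that $\partial_\xi=aX$ and $\partial_\eta=bY$. Then the first two equations in (16) follow from (3), and the others are equivalent to (4).

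Call $S=\alpha I+\beta E$ a *gauge matrix* if it is independent of $\lambda$ and $\det S=1$. Such matrices preserve the form $\psi_1\chi_1-\kappa\psi_2\chi_2$ and the determinant. Hence the replacement $\Psi\to S\Psi$ does not change (14).

*Formulas (14) give a solution.* The series (13) is the unique solution of $P+\Pi(P\Gamma)=I$, and it depends smoothly on $\xi,\eta$. Equivalently, $P$ is the unique series such that $P-I$ has only negative powers and
$$Q=P\,\Phi^+(\Phi^-)^{-1}$$
has no negative powers. Since $\det P=\det Q$, both determinants equal one. Therefore $P^{-1}$ and $Q^{-1}$ contain the same kinds of powers as $P$ and $Q$, respectively. From $\Psi=P\Phi^+\Psi_0=Q\Phi^-\Psi_0$ we obtain
$$\Psi_\xi\Psi^{-1}=P_\xi P^{-1}+PU_0P^{-1}=Q_\xi Q^{-1},$$
$$\Psi_\eta\Psi^{-1}=P_\eta P^{-1}=Q_\eta Q^{-1}+QV_0Q^{-1}.$$
So $\Psi_\xi\Psi^{-1}$ contains only the powers $\lambda^0,\lambda^1$, and $\Psi_\eta\Psi^{-1}$ contains only $\lambda^{-1}$. Both are traceless elements of $\mathcal W$.

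Near the origin $v>0$. Multiply $\Psi$ by the gauge matrix $S=v^{-1/2}(\psi_1I-\kappa\psi_2E)|_{\lambda=1}$, and keep the notation $\Psi$. Now
$$\Psi_\xi\Psi^{-1}\in\operatorname{span}(E,\lambda H,\lambda K),\qquad \Psi_\eta\Psi^{-1}\in\operatorname{span}(E,\lambda^{-1}H,\lambda^{-1}K),$$
and $\Psi|_{\lambda=1}=R$, where
$$R=\begin{pmatrix}v^{1/2}&-xv^{1/2}\\0&v^{-1/2}\end{pmatrix},\qquad dR\,R^{-1}=\frac{dv}{2v}H+\frac{v\,dx}{2}(K-E).\tag{17}$$
The value at $\lambda=1$ fixes all three coefficients in each span. Thus $\Psi_\xi=U\Psi$ and $\Psi_\eta=V\Psi$, with $U,V$ as in (15) and
$$a=vx_\xi,\qquad b=-vx_\eta,\qquad ap=v_\xi/v,\qquad bq=v_\eta/v.\tag{18}$$
At this stage only the products $ap$ and $bq$ are needed. Since $U,V$ are traceless and $\psi=(v^{1/2},0)^T$ at $\lambda=1$,
$$t_\xi=2\kappa\det(\psi,U_\lambda\psi)=av,\qquad t_\eta=2\kappa\det(\psi,V_\lambda\psi)=bv.\tag{19}$$

On $\eta=0$ we have $P=I$. On $\xi=0$ we have $P=S_0^{-1}\Phi^-$, where the constant term $S_0$ of $\Phi^-$ is a gauge matrix. So on the two axes $\Psi$ is gauge equivalent to $\Phi^+\Psi_0$ and $\Phi^-\Psi_0$. At $\lambda=1$ the matrices $U_0,V_0$ are upper triangular, and (17), (19) give
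$$v=f,\quad a=1/f,\quad t=\xi\quad(\eta=0);\qquad v=g,\quad b=1/g,\quad t=\eta\quad(\xi=0).$$
The Jacobian $x_\xi t_\eta-x_\eta t_\xi=2ab$ is therefore nonzero near the origin. Relations (18), (19) say that $\partial_\xi=aX$, $\partial_\eta=bY$, and that $p,q$ have their meaning from Section 2. The existence of $\Psi$ implies (16), and hence (2).

*Every solution is obtained.* Given a solution near the origin, choose characteristic coordinates with $t=\xi$ on $\eta=0$ and $t=\eta$ on $\xi=0$. Let $f,g$ be the values of $v$ on these curves. Then $U|_{\eta=0}=U_0$ and $V|_{\xi=0}=V_0$. By (16), the system $\tilde\Psi_\xi=U\tilde\Psi$, $\tilde\Psi_\eta=V\tilde\Psi$ has a solution with $\tilde\Psi(0,0)=\Psi_0$. By (17) and (19), formulas (14) applied to $\tilde\Psi$ return the given $x,t,v$.

Integrate this system first in $\xi$ and then in $\eta$, and also in the opposite order. This gives
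$$\tilde\Psi=\tilde P\,\Phi^+\Psi_0=\tilde Q\,\Phi^-\Psi_0,$$
where $\tilde P,\tilde Q\in\mathcal W$, $\tilde P$ has no positive powers and $\tilde Q$ has no negative ones. The constant term $S$ of $\tilde P$ satisfies $S_\eta=\frac b2ES$ and $S|_{\eta=0}=I$, so it is a gauge matrix. The uniqueness of $P$ gives $S^{-1}\tilde P=P$. Hence $\tilde\Psi$ is gauge equivalent to the matrix $\Psi$ built from $f,g$. ∎

**Remark 1**: We have $p=f'$ on $\eta=0$ and $q=g'$ on $\xi=0$. By (4), the solutions of the reductions (5) are exactly those with $\kappa=1$ and $f'\equiv\pm1$ or $g'\equiv\pm1$.

**Remark 2**: For $\kappa=1$, the data $(f,\,v_0+\eta)$ and $(v_0+\xi,\,g)$ give two solutions of Manganaro and Pavlov. The first determines $\Phi^+$ and the second determines $\Phi^-$. The solution with data $(f,g)$ agrees with the first along $\eta=0$ and with the second along $\xi=0$. So every solution with $u<0$ is locally a nonlinear superposition of two solutions of the reductions.

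## 4 Limits of Replication

Remark 2 connects the reductions with the full equation through an infinite series. We now show that a finite construction cannot do this. Fix integers $m,r\ge0$ and auxiliary variables $y\in\mathbb R^r$, and consider two kinds of construction.

A *finite formula* expresses $x,t,v,y_\xi,y_\eta$ as fixed smooth functions of
$$\xi,\ \eta,\ y,\ f(\xi),\ f'(\xi),\ \dots,\ f^{(m)}(\xi).$$
The variables $y$ allow finitely many quadratures and auxiliary ordinary differential equations. For example, the solution $v=\xi+\eta$, $t=\eta$, $x=1/(\xi+\eta)-f(\xi)$ of [1] has $m=r=0$.

A *finite transformation* expresses new variables $\tilde x,\tilde t,\tilde v$ and the derivatives $y_x,y_t$ as fixed smooth functions of $y$ and the jet $J_m$ of a given solution. This includes Bäcklund transformations with finitely many pseudopotentials, the reciprocal transformations of [3] used in [1], and their compositions.

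In both cases we consider only points where the new independent variables have nonzero Jacobian.

**Theorem 3**: *Let a nondegenerate family of solutions of (2) be given by one finite formula, or be obtained from solutions of (5) by one finite transformation. Then it has at most $2(m+r+1)$ essential parameters.*

**Proof**: For a finite formula, the chain rule expresses the $k$-jet of the solution as a smooth function of $\xi,\eta,y,f,\dots,f^{(m+k)}$. These are $k+m+r+3$ variables.

For a finite transformation, the new $k$-jet is a smooth function of $y$ and $J_{m+k}$. On each reduction $J_{m+k}$ lies in a manifold of dimension $m+k+3$. Again there are $k+m+r+3$ variables.

Take $k=m+r+1$. Then $k+m+r+3=2k+2<2k+3$, so all the resulting $k$-jets lie in a set of measure zero. This is a constraint of order $k$, and Theorem 1 gives $N\le2k$. ∎

**Remark 3**: A second arbitrary function does not help. Suppose that a finite formula also contains $g(\eta),\dots,g^{(m)}(\eta)$, and gives a solution for all $f$, $g$ and initial values of $y$. Let these data depend smoothly on parameters $c$, and replace $c$ in $g$ by an independent copy $c'$. For fixed $c'$, the function $g$ is part of the explicit dependence on $\eta$. By Theorem 3, at nondegenerate points the derivative of any jet with respect to $c$, at fixed $x,t$, has rank at most $2(m+r+1)$. The same holds for $c'$. Setting $c'=c$, we get at most $4(m+r+1)$ essential parameters. In contrast, (14) with polynomial $f$ gives nondegenerate families with any number of essential parameters. So the series in Theorem 2 cannot be replaced by a finite formula.

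## 5 Conclusion

The four reductions of Manganaro and Pavlov account for all solutions of the Constant Astigmatism equation that contain an arbitrary function in finite form. Any other differential constraint of order $n$ leaves at most $2n$ parameters in nondegenerate solutions, and finite transformations of the reductions produce only boundedly many. Nevertheless, for $u<0$ the reductions generate every local solution through the superposition (13), (14). The same formulas give the general solution for $u>0$, where there are no reductions at all.

These results are local. We have not determined the maximal domain on which (14) can be continued to a single-valued function $u(x,t)$.
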